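\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle_T}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Fast release of magnetic energy]{Fast release of magnetic energy in\\ extended magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract.} Extended magnetohydrodynamics (XMHD) has no dissipation. It is nevertheless expected to release magnetic energy in a time that does not depend on the electron skin depth $d_e$. We prove this for the merging of two antiparallel rings of toroidal flux in $\RR^3$. The plasma starts from rest, the data are smooth and independent of $d_e$, there is no forcing, and the solutions are global and smooth. In a time bounded uniformly as $d_e\to0$, almost all the magnetic flux is annihilated, and at least half of the magnetic energy, up to an arbitrarily small error, becomes kinetic energy of the electrons. For a second family of data the estimates hold for every ion skin depth and for all times, and the conversion is eventually complete in time average. The effect depends on the polarity. For suitable profiles, replacing $B$ by $-B$ almost entirely suppresses the release, so electron inertia does not act as a resistivity.}

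\medskip
\noindent{\small\textbf{Keywords.} Extended and Hall magnetohydrodynamics; Electron inertia; Collisionless magnetic merging; Singular limit; Virial identities; Axisymmetric flows.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Extended magnetohydrodynamics \cite{Lust,LMM} describes a quasi-neutral plasma in which both ions and electrons have inertia. In Alfv\'en units, its incompressible version on $\RR^3$ is
\begin{equation}\label{xmhd}
\left\{\begin{array}{l}
\partial_t v+(v\cdot\nabla)v+\nabla p+B^*\times J=0,\\[3pt]
\partial_t B^*+\nabla\times\bigl(B^*\times(v-d_iJ)\bigr)+d_e^2\,\nabla\times(\omega\times J)=0,\\[3pt]
\nabla\cdot v=\nabla\cdot B^*=0,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{const}
B^*=(\mathrm{Id}-d_e^2\Delta)B,\qquad J=\nabla\times B,\qquad \omega=\nabla\times v .
\end{equation}
Here $v$ is the bulk velocity, $B$ is the magnetic field, and $d_i>0$, $d_e>0$ are the ion and electron skin depths. Setting $d_e=0$ gives Hall-MHD, and setting also $d_i=0$ gives ideal MHD.

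The two species can be recovered from $(v,B)$. Define $a>b>0$ by
\begin{equation}\label{ab}
a-b=d_i,\qquad ab=d_e^2,\qquad\text{and put}\qquad \sigma:=a+b,\quad \mu_i:=a/\sigma,\quad \mu_e:=b/\sigma .
\end{equation}
Note that $\sigma\ge a\ge d_i$, $\mu_i\ge1/2$ and $\mu_e\le d_e^2/d_i^2$. The numbers $\mu_i$ and $\mu_e$ are the mass fractions, and the ion and electron velocities are
\[
u_i:=v+bJ,\qquad u_e:=v-aJ .
\]
Write $\|\cdot\|$ for the norm of $L^2(\RR^3)$. Smooth solutions conserve the energy \cite[Section 2.1]{BC}
\begin{equation}\label{energy}
\cE:=\|B\|^2+\|v\|^2+d_e^2\|J\|^2=\|B\|^2+K_i+K_e,\qquad K_\alpha:=\mu_\alpha\|u_\alpha\|^2 .
\end{equation}

A main reason for keeping $d_e>0$ is magnetic reconnection. In a collisionless plasma, electron inertia detaches the field from the fluid, and magnetic energy can then be passed to the particles. Since $d_e$ is tiny, what matters is the speed of this process. Simulations indicate that, once the Hall term is active, the speed does not depend on the electron mass \cite{SD,GEM}. In mathematical terms:

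\smallskip
\noindent\emph{Are there smooth data, independent of $d_e$, for which \eqref{xmhd} destroys a fixed fraction of the magnetic flux, and transfers a fixed fraction of the magnetic energy to the electrons, in a time that stays bounded as $d_e\to0$?}
\smallskip

\noindent We answer this question positively. Subsection \ref{background} reviews earlier work. Subsections \ref{rest} and \ref{alltime} state the results, and Subsection \ref{strategy} explains the method.

\subsection{Mathematical background}\label{background}

Besse and Cheverry \cite{BC} proved that \eqref{xmhd} is locally well-posed in Sobolev spaces. They later connected it with the two-fluid Euler--Maxwell system \cite{BC2,BC3}. The estimates of \cite{BC} are uniform in $d_e$ for fields of size $O(d_e)$ varying on the scale $d_e$. For fields of size one, \cite[Section 5]{BC} points to a possible amplification at the rate $d_e^{-1}$, relates it to reconnection, and leaves its study open.

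Collisionless reconnection has been studied by physicists for a long time, see for instance \cite{OP}. Rigorous results are recent. For a two-dimensional inertial model, Constantin and Hu \cite{CH} proved global regularity and constructed solutions whose topology changes. This was continued in \cite{BCGH}, and instabilities were studied by Choi \cite{Choi}. In these works the electron skin depth is the unit of length, and its vanishing limit is not considered.

At $d_e=0$, the Hall system is ill-posed near degenerate equilibria \cite{JO}. When $B$ is axisymmetric and toroidal, the Hall term is of Burgers type \cite{KMC,FM,ADFL}, and smooth solutions break down \cite{CW}. We know of no earlier description of the solutions of \eqref{xmhd}, uniform in $d_e$, beyond such a breakdown.

\subsection{A plasma initially at rest}\label{rest}

Write $x=(x_1,x_2,z)$ and $r=(x_1^2+x_2^2)^{1/2}$. Let $(e_r,e_\theta,e_z)$ be the cylindrical frame and $x^\perp:=re_\theta$. Let $\cA$ be the set of functions in $C_c^\infty(\RR^3)$ that depend only on $(r,z)$ and are odd in $z$. We consider data of the form
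\begin{equation}\label{data}
B^*(0,\cdot)\in\cA\,x^\perp,\qquad \omega(0,\cdot)\in\cA\,x^\perp,\qquad v(0,\cdot)=\nabla\times(-\Delta)^{-1}\omega(0,\cdot).
\end{equation}

\begin{theo}[Global smooth solutions]\label{global}
Let $d_i>0$ and $d_e>0$. For data as in \eqref{data}, the system \eqref{xmhd}--\eqref{const} has a unique solution which belongs to $C([0,\infty);H^s)$ for all $s$. Moreover $B=\Pi\,x^\perp$, where $\Pi$ is smooth, axisymmetric and odd in $z$.
\end{theo}

We follow the magnetic field through its energy and through
\[
\Phi(t):=\int_{\RR^3}|\Pi|\,dx=2\pi\iint|B\cdot e_\theta|\,dr\,dz,\qquad \|B\|_{-1}:=\|(-\Delta)^{-1/2}B\| .
\]
Up to the factor $2\pi$, the quantity $\Phi$ is the unsigned flux through a meridional half-plane. For smooth solutions of ideal MHD or Hall-MHD it is constant, because $\Pi$ is then transported by a solenoidal field. The norm $\|B\|_{-1}$ measures the large-scale part of $B$. We write $\av f:=T^{-1}\int_0^Tf(t)\,dt$ and $u^r:=u\cdot e_r$.

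A \emph{ring profile} is a nonzero function $\Pi_0\in\cA$ with $z\Pi_0\ge0$. It defines two mirror-image rings of opposite flux, and a number:
\[
B_0^*:=\Pi_0\,x^\perp,\qquad \cD:=\int_{\RR^3}r^2\,|\Pi_0|\,\bigl(\|\Pi_0\|_{L^\infty}-|\Pi_0|\bigr)\,dx .
\]
The ratio $\cD/\|B_0^*\|^2$ is as small as we wish when $|\Pi_0|$ is a smoothed indicator function.

\begin{theo}[Fast release from rest]\label{main}
Let $\Pi_0$ be a ring profile. There is a constant $C$, depending only on $\Pi_0$, such that the following holds for all $d_i\ge1$ and all $d_e>0$.
\begin{itemize}
\item[i)] The solution with $(v,B^*)(0,\cdot)=(0,B_0^*)$ satisfies, for $d_i^{-1}\le T\le d_i$,
\begin{gather}
\av{\mu_e\|u_e^r\|^2}\ge\frac{\cE}{2}-\frac{C}{d_iT},\qquad
\av{\|B\|^2}\le\frac{\cE}{2}+\frac{C}{d_iT},\qquad
\av{K_i}\le\frac{C}{d_i^2},\label{main1}\\
\av{\Phi+\|B\|_{-1}^2}\le C\,(d_iT)^{-1/4}.\label{main2}
\end{gather}
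\item[ii)] The solution with $(v,B^*)(0,\cdot)=(0,-B_0^*)$ satisfies, for $0\le t\le d_i$,
\[
\|B(t)\|^2\ge\cE-\cD-C\,\bigl(d_e^2+d_i^{-2}+t/d_i\bigr).
\]
\end{itemize}
\end{theo}

As $d_e\to0$, the initial field $B(0)$ tends to $\pm B_0^*$ in every Sobolev space, $\Phi(0)$ tends to $\int|\Pi_0|\,dx$, and $\cE$ tends to $\|B_0^*\|^2$. Also $K_i(0)+K_e(0)=O(d_e^2)$. So the energy is initially magnetic, and \eqref{main1} says that about half of it, at least, goes into radial motion of the electrons.

The theorem is informative when the rings are small compared with $d_i$. Their size is independent of $d_e$, and by scaling any $d_i$ can be prescribed.

\begin{cor}[A release time independent of the electron mass]\label{coro}
Let $d_i>0$ and $0<\delta<1/2$. There are a ring profile $\Pi_0$ and numbers $T>0$, $d_0>0$ such that, for every $d_e\in(0,d_0]$:
\begin{itemize}
\item[i)] for the data $(0,B_0^*)$, there is a time $t\le T$ at which
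\[
K_e(t)\ge(\tfrac12-\delta)\,\cE\qquad\text{and}\qquad\Phi(t)\le\delta\,\Phi(0);
\]
\item[ii)] for the data $(0,-B_0^*)$, we have $\|B(t)\|^2\ge(1-\delta)\,\cE$ for all $t\le T$.
\end{itemize}
\end{cor}

Since $\mu_ea^2\le d_e^2$, we have
\begin{equation}\label{KeJ}
K_e\le 2\mu_e\|v\|^2+2d_e^2\|J\|^2 .
\end{equation}
In case i), the norm $\|J\|$ therefore grows from size $1$ to size $d_e^{-1}$ in bounded time. By \eqref{energy}, no larger order is possible.

\subsection{Arbitrary ion skin depth and long times}\label{alltime}

The restrictions on $d_i$ and $T$ disappear if the plasma starts with the flow for which the canonical vorticity $B^*+a\omega$ of the ions vanishes. As $d_e\to0$ we have $a=d_i+O(d_e^2)$, so these data converge in every Sobolev space.

\begin{theo}[All skin depths, all times]\label{second}
Let $\Pi_0$ be a ring profile and let $d_i>0$.
\begin{itemize}
\item[i)] Take $B^*(0,\cdot)=B_0^*$ and $\omega(0,\cdot)=-B_0^*/a$. There is a constant $C$, depending only on $\Pi_0$ and $d_i$, such that for all $d_e>0$ and $T\ge d_i^{-1}$,
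\begin{gather}
\av{\mu_e\|u_e^r\|^2}\ge\frac{\cE}{2}-\frac{C}{T^{1/4}},\qquad
\av{\|B\|^2}\le\frac{\cE}{2}+\frac CT,\label{second1}\\
\av{K_i+\Phi+\|B\|_{-1}^2}\le C\,T^{-1/4}.\label{second2}
\end{gather}
In addition $\av{\|B\|^2}\le C\,d_e^{-1}T^{-1/8}$. Thus, for each $d_e$, we have $\av{K_e}\to\cE$ as $T\to\infty$.
\item[ii)] Take $B^*(0,\cdot)=-B_0^*$ and $\omega(0,\cdot)=B_0^*/a$. There is a constant $C$, depending only on $\Pi_0$, such that for all $d_e>0$ and $t\ge0$,
\[
\|B(t)\|^2\ge\cE-\cD-C\,(d_e^2+d_i^{-2}).
\]
\end{itemize}
\end{theo}

Part i) covers rings much larger than $d_i$, for which the ions initially hold almost all the energy. The last statement shows that the release cannot be instantaneous, and that it requires a singularity of the Hall system.

\begin{prop}[Onset of the release]\label{onset}
Fix $\Pi_0$ and $d_i$, take the data of Theorem \ref{main} or \ref{second}, and let $0<d_e\le1$. With constants independent of $d_e$:
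\begin{itemize}
\item[i)] $K_e(t)\le C\,(t+d_e^2)$ for all $t\ge0$.
\item[ii)] Suppose that Hall-MHD has a solution $(V,H)\in C^1([0,T];H^4)$ whose data are the limit of the above data as $d_e\to0$. Then $\|v-V\|^2+\|B-H\|^2+K_e\le C\,d_e^2$ on $[0,T]$.
\end{itemize}
\end{prop}

\begin{rem}[Inertia is not a resistivity]
Ideal and resistive MHD do not distinguish $B$ from $-B$. If the ions are frozen and the Hall term is regularized by a resistivity, $\Pi$ solves a viscous Burgers equation \cite{ADFL}. Its entropy limit eventually loses all its energy, for either polarity. Theorem \ref{second} shows that inertia behaves differently. For a flat profile, large $d_i$ and small $d_e$, one polarity loses all its magnetic energy in time average, while the other keeps almost all of it forever.
\end{rem}

\begin{rem}[What is not proved]
The field is purely toroidal. The process is the annihilation of antiparallel flux, and not reconnection at an X-line with a poloidal field. The ion skin depth is fixed, so we say nothing on the limit towards ideal MHD. The decay estimates are averages in time. We do not know whether the uniform fraction $1/2$ is optimal.
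\end{rem}

\subsection{Strategy and plan}\label{strategy}

Beyond the Hall singularity we have no uniform control of derivatives and no dissipation, so we do not pass to the limit. We use exact identities in which $d_e$ enters only through energy densities.

In our symmetry class each species transports a scalar, $\Pi_i$ or $\Pi_e$, whose sign in $\{z>0\}$ is preserved. The moment of $\Pi_e-\Pi_i$ against $r^2z$ has derivative at most $\sigma(2K^r-\cE)$, where $K^r$ is the radial kinetic energy. The signs keep this moment bounded below, which forces $K^r\ge\cE/2$ on average, up to a small error. A second moment gives a Morawetz-type bound on $B$. It yields the decay of the flux and shows that the ions do not receive the energy. A third moment gives the opposite conclusion for the reversed polarity.

Several ingredients come from elsewhere. The transport structure is taken from \cite{LMM} and \cite[Section 2.3]{BC}, and Theorem \ref{global} adapts the argument of Ukhovskii and Yudovich \cite{UY}. The first identity is a component of the tensor virial theorem \cite{Cha}. Monotone moments for antiparallel vortex rings in the Euler equations were used by Choi and Jeong \cite{CJ} and in \cite{GMT}. Their expression through the velocity is due to Egamberganov and Yao \cite{EY}. A mixed moment of the same kind as our second one appears, for Euler, in \cite{Ega}. We claim no priority for the weights. The new point is that, for two fluids, they control the magnetic field and the share of each species uniformly in $d_e$.

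Section \ref{toroidal} proves Theorem \ref{global}, and Section \ref{virial} derives the identities. Section \ref{merging} treats the merging polarity and Section \ref{reversed} the reversed one. Section \ref{seconset} proves Proposition \ref{onset}. Two interpolation lemmas are placed in the Appendix. Integrals are over $\RR^3$ unless stated otherwise, and $\alpha$ stands for $i$ or $e$.

\section{The toroidal class}\label{toroidal}

Subsection \ref{twofluid} rewrites \eqref{xmhd} as two transport equations. Subsection \ref{screen} studies the constitutive relation \eqref{const}. Subsection \ref{proofglobal} proves global existence.

\subsection{The two-fluid formulation}\label{twofluid}

The canonical vorticities are
\begin{equation}\label{canon}
B_i:=B^*+a\omega=B+a\,\nabla\times u_i,\qquad B_e:=B^*-b\omega=B-b\,\nabla\times u_e .
\end{equation}
Conversely,
\begin{equation}\label{inverse}
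\sigma\omega=B_i-B_e,\qquad B^*=\mu_eB_i+\mu_iB_e,\qquad \sigma J=u_i-u_e .
\end{equation}
The curl of the first equation of \eqref{xmhd} is $\partial_t\omega+\nabla\times(\omega\times v+B^*\times J)=0$. The numbers $\kappa=a$ and $\kappa=-b$ both satisfy $\kappa(\kappa-d_i)=d_e^2$. Hence
\[
B^*\times(v-d_iJ)+d_e^2\,\omega\times J+\kappa\,(\omega\times v+B^*\times J)=(B^*+\kappa\omega)\times\bigl(v+(\kappa-d_i)J\bigr),
\]
and therefore
\begin{equation}\label{lie}
\partial_tB_\alpha+(u_\alpha\cdot\nabla)B_\alpha=(B_\alpha\cdot\nabla)u_\alpha,\qquad\nabla\cdot u_\alpha=0 .
\end{equation}

\subsection{The constitutive relation}\label{screen}

We shall use three weights, all odd in $z$ and nonnegative for $z>0$:
\begin{equation}\label{weights}
\chi_0:=r^2\sgn z,\qquad \chi_1:=\int_0^z\bigl(1+\sqrt{r^2+s^2}\,\bigr)\,ds,\qquad\chi_2:=r^2z .
\end{equation}
The weight $\chi_1$ belongs to $C^1(\RR^3)$ and satisfies $|\chi_1|\ge(1+r)|z|$. For $r>0$,
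\begin{equation}\label{chi1}
\partial_z\chi_1=1+|x|,\qquad\partial_r\chi_1=r\arsinh(z/r),\qquad r\,\partial_r^2\chi_1-\partial_r\chi_1+r\,\partial_z^2\chi_1=0 .
\end{equation}

\begin{lem}[Passing from $B^*$ to $B$]\label{green}
For $f\in\cA$, we have $(\mathrm{Id}-d_e^2\Delta)^{-1}(fx^\perp)=(\cG f)\,x^\perp$. The function $\cG f$ is smooth, axisymmetric, odd in $z$, and decays exponentially with all its derivatives. If $zf\ge0$, then
\[
z\,\cG f\ge0\qquad\text{and}\qquad\int\chi_1\,\cG f\,dx\le\int\chi_1f\,dx .
\]
\end{lem}

\begin{proof}
For axisymmetric $g$, we have $\Delta(gx^\perp)=(Lg)\,x^\perp$ with $L:=\partial_r^2+3r^{-1}\partial_r+\partial_z^2$. This is the Laplacian of $\RR^4\times\RR$ acting on functions that are radial in $\RR^4$. View $f$ as such a function, and let $g=\cG f$ be its convolution with the kernel of $(\mathrm{Id}-d_e^2\Delta_{\RR^5})^{-1}$. Then $g-d_e^2Lg=f$, and $g$ has the stated regularity, symmetry and decay. The kernel is radial and decreasing. Pairing each point with its mirror image therefore shows that $zf\ge0$ implies $zg\ge0$.

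Next, integrate by parts in $r$ and $z$, and use the last relation in \eqref{chi1}. Only a term on the axis remains:
\[
\int\chi_1\,Lg\,dx=2\pi\iint\chi_1\,\bigl(r\partial_r^2g+3\partial_rg+r\partial_z^2g\bigr)\,dr\,dz=-4\pi\int_\RR(\chi_1g)(0,z)\,dz\le0 .
\]
Since $g=f+d_e^2Lg$, the inequality follows.
\end{proof}

\subsection{Proof of Theorem \ref{global}}\label{proofglobal}

After the change of scale of \cite[Section 1.1]{BC}, Theorem 1 of \cite{BC} gives the following. For $s>5/2$ and solenoidal data in $H^s\times H^{s-1}$, there is a unique solution $(v,B^*)\in C([0,T];H^s\times H^{s-1})$, where $T>0$ depends only on the norm of the data and on $d_i$, $d_e$. We take $s=n+1$, with $n\ge3$ an integer, and work on the maximal interval of existence.

\smallskip
\noindent\emph{Symmetry.} For $Q\in O(3)$, the system is invariant under
\[
v\mapsto Qv(Q^{-1}x),\qquad B\mapsto(\det Q)\,QB(Q^{-1}x).
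\]
The data are fixed by the rotations about the $z$-axis, by the reflections in planes containing this axis, and by $z\mapsto-z$. By uniqueness, so is the solution. Thus $u_i$ and $u_e$ are axisymmetric, have no $e_\theta$ component, and are tangent to $\{z=0\}$.

Write $B_\alpha(0,\cdot)=\Pi_\alpha(0,\cdot)\,x^\perp$, and define $\Pi_\alpha$ at later times by
\begin{equation}\label{transport}
\partial_t\Pi_\alpha+u_\alpha\cdot\nabla\Pi_\alpha=0 .
\end{equation}
Axisymmetry means that $(u_\alpha\cdot\nabla)x^\perp=(x^\perp\cdot\nabla)u_\alpha$. Hence $\Pi_\alpha x^\perp$ solves the linear equation \eqref{lie}, and $B_\alpha=\Pi_\alpha x^\perp$. The functions $\Pi_\alpha$ stay odd in $z$. They keep their $L^p$-norms, and their sign in $\{z>0\}$ if they have one.

\smallskip
\noindent\emph{Growth of the supports.} The kernel of $(\mathrm{Id}-d_e^2\Delta)^{-1}$ is $e^{-|x|/d_e}/(4\pi d_e^2|x|)$, and its gradient is bounded by $(4\pi d_e^2|x|^2)^{-1}$. Together with the Biot--Savart law and \eqref{inverse}, this gives
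\[
\sigma|v(x)|+d_e^2|J(x)|\le\frac1{2\pi}\int\frac{|y|\,(|\Pi_i|+|\Pi_e|)(y)}{|x-y|^2}\,dy .
\]
Use $|y|\le|x|+|x-y|$ and split the integral at $|x-y|=1$. With the conserved quantity $N:=\sum_\alpha(\|\Pi_\alpha\|_{L^1}+\|\Pi_\alpha\|_{L^\infty})$ and an absolute constant $C_0$, we obtain
\begin{equation}\label{velocity}
|u_i(t,x)|\le\frac{C_0N}{a}\,(1+|x|),\qquad|u_e(t,x)|\le\frac{C_0N}{b}\,(1+|x|).
\end{equation}
So the supports of $\Pi_i$ and $\Pi_e$ grow at most exponentially. Consequently, $B_i$ and $B_e$ are bounded in $L^2\cap L^\infty$ on bounded time intervals.

\smallskip
\noindent\emph{Continuation.} In this step constants may depend on $d_i$ and $d_e$. The operator $(\mathrm{Id}-d_e^2\Delta)^{-1}$ is a contraction on $L^\infty$ and on each Sobolev space. By \eqref{canon} and \eqref{inverse}, in each of these spaces the norm of $\nabla\times u_\alpha$ is controlled by those of $B_i$ and $B_e$. Put $G_n:=\|B_i\|_{H^n}+\|B_e\|_{H^n}$. The usual product and commutator estimates \cite{MB}, applied to \eqref{lie}, give
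\[
\frac{d}{dt}\|B_\alpha\|_{H^n}\le C\bigl(\|\nabla u_\alpha\|_{L^\infty}\|B_\alpha\|_{H^n}+\|B_\alpha\|_{L^\infty}\|\nabla u_\alpha\|_{H^n}\bigr).
\]
For solenoidal $u$, the inequality of Beale, Kato and Majda \cite{BKM} reads
\[
\|\nabla u\|_{L^\infty}\le C\bigl(1+\|\nabla\times u\|+\|\nabla\times u\|_{L^\infty}\log(e+\|u\|_{H^3})\bigr).
\]
The norms $\|u_\alpha\|$ are bounded by the energy. Hence $G_n'\le C\,G_n\log(e+G_n)$ on bounded time intervals. Since $\cE^{1/2}+G_n$ controls $(v,B^*)$ in $H^{n+1}\times H^n$, the solution is global, for every $n$. Finally, $\Pi_\alpha(t,\cdot)\in\cA$, and by Lemma \ref{green},
\begin{equation}\label{Pi}
B^*=\Pi^*x^\perp,\qquad\Pi^*:=\mu_e\Pi_i+\mu_i\Pi_e,\qquad B=\Pi\,x^\perp,\qquad\Pi=\cG\Pi^* .
\end{equation}
This proves Theorem \ref{global}.\qed

\smallskip
We record the behavior at infinity. At each time, $B^*$ and $\omega$ have compact support. Hence $B$, $J$ and $\nabla\times u_\alpha$ decay exponentially, while
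\begin{equation}\label{decay}
|u_\alpha(x)|\le C(1+|x|)^{-2},\qquad|\nabla u_\alpha(x)|\le C(1+|x|)^{-3}.
\end{equation}
These bounds depend on $d_e$. They serve only to justify integrations by parts.

\section{Three virial identities}\label{virial}

With the weights \eqref{weights}, define
\[
I_j(t):=\int(\Pi_e-\Pi_i)\,\chi_j\,dx,\qquad j\in\{0,1,2\}.
\]
Split the kinetic energy as $K_i+K_e=K^r+K^z$, where $K^r:=\sum_\alpha\mu_\alpha\|u_\alpha^r\|^2$ and $K^z:=\sum_\alpha\mu_\alpha\|u_\alpha^z\|^2$. No sign condition is needed in this section.

\begin{prop}[Evolution of the moments]\label{moments}
Every solution given by Theorem \ref{global} satisfies
\begin{align}
I_0'&\ge0,\label{I0}\\
I_1'&\le-\sigma\int(1+|x|)\,\Pi^2\,dx,\label{I1}\\
I_2'&=\sigma\,\bigl(K^r-2K^z-\|B\|^2\bigr)=\sigma\,\bigl(2K^r-K^z-\cE\bigr).\label{I2}
\end{align}
\end{prop}

\begin{proof}
Write $\nabla\times u_\alpha=\Omega_\alpha x^\perp$. By \eqref{canon}, $\Pi_i=\Pi+a\Omega_i$ and $\Pi_e=\Pi-b\Omega_e$. The flows of $u_i$ and $u_e$ preserve volume and each half-space $\{\pm z>0\}$. Therefore \eqref{transport} and \eqref{inverse} give
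\begin{equation}\label{master}
I_j'=\int(\Pi_eu_e-\Pi_iu_i)\cdot\nabla\chi_j\,dx=-\sigma\int\Bigl(\Pi J+\sum_\alpha\mu_\alpha\Omega_\alpha u_\alpha\Bigr)\cdot\nabla\chi_j\,dx,
\end{equation}
where $\nabla\chi_0$ is computed separately in each half-space. We examine the two kinds of terms, dropping the indices $j$ and $\alpha$.

\smallskip
\noindent\emph{The magnetic term.} Since $J=-r\,\partial_z\Pi\,e_r+(2\Pi+r\,\partial_r\Pi)\,e_z$, we have
\[
\Pi J\cdot\nabla\chi=2\Pi^2\partial_z\chi+\frac r2\bigl(\partial_r(\Pi^2)\,\partial_z\chi-\partial_z(\Pi^2)\,\partial_r\chi\bigr).
\]
Integrate against $r\,dr\,dz$ in each half-space, recalling that $\Pi=0$ on $\{z=0\}$. The mixed derivatives of $\chi$ cancel, and
\begin{equation}\label{magnetic}
\int\Pi J\cdot\nabla\chi\,dx=\int\Pi^2\,\partial_z\chi\,dx .
\end{equation}
For $j=0,1,2$, this equals $0$, $\int(1+|x|)\Pi^2dx$ and $\|B\|^2$ respectively.

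\smallskip
\noindent\emph{The inertial terms.} The field $X:=r^{-1}(\partial_z\chi\,e_r-\partial_r\chi\,e_z)$ is solenoidal, and
\[
\Omega\,u\cdot\nabla\chi=\bigl((\nabla\times u)\times u\bigr)\cdot X .
\]
Let $O$ be a domain in which $X$ is smooth, with outer normal $\nu$. By \eqref{lamb},
\begin{equation}\label{inertial}
\int_O\Omega\,u\cdot\nabla\chi\,dx=-\int_Ou\otimes u:\nabla X\,dx+\int_{\partial O}\Bigl((u\cdot\nu)(u\cdot X)-\frac{|u|^2}{2}\,X\cdot\nu\Bigr)dS .
\end{equation}
In the three cases below $X$ grows at most linearly in $O$, so by \eqref{decay} there is no contribution from infinity.

For $j=0$, take $O=\{z>0\}$, where $X=-2e_z$. The right side of \eqref{inertial} is $-\int_{\{z=0\}}|u|^2dS\le0$. The lower half-space gives the same amount. This proves \eqref{I0}.

For $j=2$, take $O=\RR^3$ and $X=re_r-2ze_z$. The right side is $2\|u^z\|^2-\|u^r\|^2$. With \eqref{energy}, this proves \eqref{I2}.

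For $j=1$, take $O=\{r>\eta\}$. By \eqref{chi1},
\[
X=\frac{1+|x|}{r}\,e_r-\arsinh\Bigl(\frac zr\Bigr)e_z,\qquad|X|\le\frac{2(1+|x|)}{r},
\]
and
\[
\partial_rX^r=-\frac1{r^2}-\frac{z^2}{r^2|x|},\qquad\partial_zX^r=\partial_rX^z=\frac{z}{r|x|},\qquad\partial_zX^z=-\frac1{|x|}.
\]
Since $u$ has no $e_\theta$ component, it follows that
\[
-\,u\otimes u:\nabla X=\frac{(u^r)^2}{r^2}+\frac{(zu^r-ru^z)^2}{r^2|x|}\ge0 .
\]
On $\{r=\eta\}$, the boundary integrand is $-u^r(u\cdot X)+|u|^2X^r/2$. Its second term is nonnegative. The component $u^r$ vanishes on the axis, so $|u^r|\le C\eta(1+|z|)^{-3}$ by \eqref{decay}. Thus the first term has integral $O(\eta)$. Letting $\eta\to0$, we get $\int\Omega\,u\cdot\nabla\chi_1\,dx\ge0$. This proves \eqref{I1}.
\end{proof}

\section{The merging polarity}\label{merging}

Subsection \ref{uniform} draws the consequences of \eqref{I1} and \eqref{I2}, assuming a bound on the moments of $\Pi_i$. Subsections \ref{proofmain} and \ref{proofsecond} check this bound for the two families of data.

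\subsection{Estimates uniform in the electron skin depth}\label{uniform}

\begin{prop}[Release of energy and flux]\label{key}
Consider a solution given by Theorem \ref{global} with $z\Pi_i\ge0$ and $z\Pi_e\ge0$. Let $T$ be such that $\tau:=d_iT\ge1$. Assume that, for some $\Lambda\ge1$,
\begin{equation}\label{hyp}
\cE\le\Lambda,\qquad|I_1(0)|+|I_2(0)|\le\Lambda,\qquad\sup_{0\le t\le T}\int\Pi_i\,(\chi_1+\chi_2)\,dx\le\Lambda .
\end{equation}
Then, with $C$ depending only on $\Lambda$,
\begin{gather}
\av{K^r}\ge\frac\cE2-\frac\Lambda\tau,\qquad\av{\|B\|^2}\le\frac\cE2+\frac\Lambda\tau,\label{key1}\\
\av{\Phi+\|B\|_{-1}^2}\le C\,\tau^{-1/4}.\label{key2}
\end{gather}
\end{prop}

\begin{proof}
Since $\Pi_e\chi_2\ge0$, we have $I_2(T)\ge-\Lambda$. Integrating \eqref{I2} gives
\[
\sigma\int_0^T(\cE-2K^r)\,dt\le I_2(0)-I_2(T)\le2\Lambda .
\]
As $\sigma T\ge\tau$ and $\|B\|^2\le\cE-K^r$, this is \eqref{key1}.

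Now set
\[
Y(t):=\int(1+r)\,|z|\,|\Pi|\,dx,\qquad A(t):=\int(1+r)\,\Pi^2\,dx .
\]
Integrating \eqref{I1} gives, for $t\le T$,
\[
\int\Pi_e(t)\,\chi_1\,dx+\sigma\int_0^tA(s)\,ds\le I_1(0)+\int\Pi_i(t)\,\chi_1\,dx\le2\Lambda .
\]
Both terms on the left are nonnegative. By \eqref{Pi} and Lemma \ref{green}, $Y\le\int\chi_1\Pi\,dx\le\int\chi_1\Pi^*dx$. Hence
\begin{equation}\label{three}
\sup_{[0,T]}Y\le2\Lambda,\qquad\av A\le\frac{2\Lambda}{\tau},\qquad\sup_{[0,T]}\|B\|^2\le\Lambda .
\end{equation}

Apply Lemma \ref{fluxlem} to $f=\Pi$, with $\lambda=\tau^{1/4}$ and $R=\tau^{3/4}$. Average in time, and use \eqref{three} and $\av{A^{1/2}}\le\av{A}^{1/2}$. This yields
\[
\av\Phi\le C\bigl(\tau^{-1/4}+\tau^{-3/8}\sqrt{\log(1+\tau)}\,\bigr)\le C\tau^{-1/4}.
\]
Apply \eqref{neg2} to $f=\Pi$, with $R=\tau^{1/2}$, $k=\tau^{-1/12}$ and $l=\tau^{1/8}$. In the same way,
\[
\av{\|B\|_{-1}^2}\le C\bigl(\tau^{-1/4}+\tau^{-1/3}\bigr)\le C\tau^{-1/4}.\qedhere
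\]
\end{proof}

It remains to decide which species carries $K^r$. The field $u_i$ is solenoidal and $a\,\nabla\times u_i=B_i-B$. Therefore
\begin{equation}\label{ions}
K_i\le\|u_i\|^2\le\frac{2}{d_i^2}\bigl(\|B_i\|_{-1}^2+\|B\|_{-1}^2\bigr),\qquad\mu_e\|u_e^r\|^2\ge K^r-K_i .
\end{equation}

\subsection{Proof of Theorem \ref{main} i)}\label{proofmain}

Here $\Pi_i(0,\cdot)=\Pi_e(0,\cdot)=\Pi_0$. The sign conditions hold, $I_1(0)=I_2(0)=0$, and $\cE\le\|B_0^*\|^2$. The number $N$ in \eqref{velocity} depends only on $\Pi_0$. Suppose that $\Pi_0$ is supported in $\{|x|\le R_0\}$. Since $a\ge d_i$, the first bound in \eqref{velocity} gives
\begin{equation}\label{support}
\operatorname{supp}\Pi_i(t,\cdot)\subset\bigl\{|x|\le(1+R_0)\,e^{C_0N}\bigr\},\qquad0\le t\le d_i .
\end{equation}
Also $|\Pi_i|\le\|\Pi_0\|_{L^\infty}$. Hence, for $T\le d_i$, \eqref{hyp} holds with $\Lambda$ depending only on $\Pi_0$. Proposition \ref{key} gives \eqref{main2} and the second bound in \eqref{main1}.

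By \eqref{support} and \eqref{neg1}, we have $\|B_i\|_{-1}\le C$. Then \eqref{ions} and \eqref{key2} give $\av{K_i}\le C/d_i^2$. Since $d_iT\le d_i^2$, the first bound in \eqref{main1} follows from \eqref{key1} and \eqref{ions}.\qed

\subsection{Proof of Theorem \ref{second} i)}\label{proofsecond}

Now $\Pi_i\equiv0$ for all times, and $\Pi_e(0,\cdot)=\Pi_0/\mu_i$ with $\mu_i\ge1/2$. Moreover $\cE\le\|B_0^*\|^2+d_i^{-2}\|B_0^*\|_{-1}^2$. So \eqref{hyp} holds for every $T$, with $\Lambda$ depending only on $\Pi_0$ and $d_i$. The bounds \eqref{second1} and \eqref{second2} follow from Proposition \ref{key} and from \eqref{ions} with $B_i=0$.

Finally, by Plancherel's theorem and \eqref{energy},
\[
\|B\|^2\le\|B\|_{-1}\|J\|\le d_e^{-1}\cE^{1/2}\|B\|_{-1}.
\]
Averaging gives $\av{\|B\|^2}\le Cd_e^{-1}T^{-1/8}$. Since $K_e=\cE-\|B\|^2-K_i$, we conclude that $\av{K_e}\to\cE$.\qed

\section{The reversed polarity}\label{reversed}

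In this section $z\Pi_i\le0$ and $z\Pi_e\le0$. The inequality \eqref{I0} then gives an upper bound on $\|B^*\|$, which leaves no room for a large current.

\subsection{Proof of Theorems \ref{main} ii) and \ref{second} ii)}

Put
\[
m:=\|\Pi_0\|_{L^\infty},\qquad P_0:=\int r^2|\Pi_0|\,dx,\qquad P_\alpha(t):=\int r^2|\Pi_\alpha|\,dx .
\]
In view of the signs, $I_0=P_i-P_e$. So $P_e-P_i$ is nonincreasing, by \eqref{I0}. We claim that
\begin{equation}\label{claim}
|\Pi^*|\le m,\qquad\int r^2|\Pi^*|\,dx=\mu_eP_i+\mu_iP_e\le P_0+\beta(t),
\end{equation}
where $\beta(t)=Ct/d_i$ with $t\le d_i$ in Theorem \ref{main}, and $\beta=0$ in Theorem \ref{second}.

In Theorem \ref{main}, both $\Pi_\alpha$ start from $-\Pi_0$. Thus $|\Pi_\alpha|\le m$ and $P_e\le P_i$. The inclusion \eqref{support} still holds. With \eqref{velocity}, it gives $|P_i'|\le2\int r|u_i||\Pi_i|\,dx\le C/d_i$, which proves \eqref{claim}. In Theorem \ref{second}, we have $\Pi_i=0$. Then $\Pi^*=\mu_i\Pi_e$ is transported and $P_e$ is nonincreasing, which again proves \eqref{claim}.

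In both cases $P_\alpha\le C$ and $\|B_\alpha\|^2\le2mP_\alpha\le C$. By \eqref{inverse} and \eqref{neg1},
\[
\|v\|=\sigma^{-1}\|B_i-B_e\|_{-1}\le C/d_i .
\]
On the other hand, \eqref{const} and \eqref{energy} imply
\[
\|B^*\|^2\ge\|B\|^2+2d_e^2\|J\|^2=2\cE-2\|v\|^2-\|B\|^2 .
\]
By \eqref{claim}, $\|B^*\|^2\le m(P_0+\beta)$. Therefore
\[
\cE-\|B(t)\|^2\le mP_0-\cE+m\beta(t)+C/d_i^2 .
\]
Since $(1+s)^{-1}\ge1-s$ for $s\ge0$, the initial energy satisfies
\[
\cE\ge\int B_0^*\cdot(\mathrm{Id}-d_e^2\Delta)^{-1}B_0^*\,dx\ge\|B_0^*\|^2-d_e^2\|\nabla B_0^*\|^2 .
\]
As $mP_0-\|B_0^*\|^2=\cD$, both statements follow.\qed

\subsection{Proof of Corollary \ref{coro}}

If $(v,B^*)$ solves \eqref{xmhd} with parameters $(d_i,d_e)$, then $(v,B^*)(t/\ell,x/\ell)$ solves it with parameters $(\ell d_i,\ell d_e)$. The ratios in the corollary are unchanged. So it suffices to treat one value of $d_i$, which may depend on $\delta$.

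Choose $\Pi_0$ with $\cD\le\delta\|B_0^*\|^2/4$. Then choose $\tau$ large, then $d_i\ge\sqrt\tau$ large, then $d_0$ small, and put $T=\tau/d_i$. Part ii) follows from Theorem \ref{main} ii). For the data $(0,B_0^*)$, Theorem \ref{main} i) gives
\[
\av{K_e}\ge\tfrac12(1-\delta)\,\cE,\qquad\av\Phi\le\tfrac12\delta^2\,\Phi(0).
\]
The set of times where $\Phi>\delta\Phi(0)$ has measure at most $\delta T/2$. It contributes at most $\delta\cE/2$ to $\av{K_e}$. Hence $K_e\ge(\frac12-\delta)\cE$ at some time outside this set.\qed

\section{Onset of the release}\label{seconset}

We prove Proposition \ref{onset} by the relative energy method \cite{Daf}. Constants may depend on $d_i$, but not on $d_e$. By \eqref{lamb} and its polarized form, \eqref{xmhd} can be written as
\begin{gather*}
\partial_tv+\nabla\cdot\bigl(v\otimes v-B\otimes B+d_e^2J\otimes J\bigr)+\nabla q=0,\\
\partial_tB^*+\nabla\times\Bigl[B\times v+d_i\nabla\cdot(B\otimes B)+d_e^2\,\nabla\cdot\bigl(v\otimes J+J\otimes v-d_iJ\otimes J\bigr)\Bigr]=0 .
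\end{gather*}
Let $U=(v,B)$, and let $\bar U=(V,H)\in C^1([0,T];H^4)$ be a pair of solenoidal fields. Define a trilinear form $\mathcal N$, symmetric in its first two arguments, by
\[
\mathcal N(U,U;\bar U):=\int\Bigl[(v\otimes v-B\otimes B):\nabla V-(B\times v)\cdot(\nabla\times H)+d_i\,B\otimes B:\nabla(\nabla\times H)\Bigr]dx .
\]
It satisfies $|\mathcal N(U,U;\bar U)|\le C\|U\|^2\|\bar U\|_{H^4}$. Testing the equations with $\bar U$ gives
\begin{equation}\label{test}
\frac d{dt}\int(v\cdot V+B^*\cdot H)\,dx=\int(v\cdot\partial_tV+B^*\cdot\partial_tH)\,dx+\mathcal N(U,U;\bar U)+\varrho,
\end{equation}
with $|\varrho|\le Cd_e^2(\|J\|^2+\|v\|\|J\|)$. Introduce
\[
\cR:=\|U-\bar U\|^2+d_e^2\|J\|^2,\qquad\tilde\cR:=\cE+\|\bar U\|^2-2\int(v\cdot V+B^*\cdot H)\,dx .
\]
Then $\cR-\tilde\cR=2d_e^2\int J\cdot(\nabla\times H)\,dx$, so that $|\cR-\tilde\cR|\le\cR/2+Cd_e^2$. By \eqref{KeJ}, we have $K_e\le2\cR+Cd_e^2$. In both cases below, $\cR(0)\le Cd_e^2$.

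For i), take $\bar U=(v,B^*)(0,\cdot)$, independent of time. By \eqref{test} and \eqref{energy}, $|\tilde\cR'|\le C$. Hence $\cR\le C(t+d_e^2)$.

For ii), let $\bar U$ be the Hall solution. For solenoidal $W\in H^4$, we have $\int\partial_t\bar U\cdot W\,dx=\mathcal N(\bar U,\bar U;W)$. Also $\mathcal N(W,W;W)=0$, by \eqref{lamb}. In particular $\|\bar U\|$ is constant. Polarizing the last identity gives $\mathcal N(\bar U,\bar U;U)=-2\mathcal N(U,\bar U;\bar U)$. Thus \eqref{test} becomes
\[
\tilde\cR'=-2\,\mathcal N(U-\bar U,U-\bar U;\bar U)-2\varrho-2d_e^2\int J\cdot(\nabla\times\partial_tH)\,dx\le C\,(\cR+d_e^2).
\]
Gr\"onwall's inequality gives $\cR\le Cd_e^2$ on $[0,T]$.\qed

\section{Appendix}

Subsection \ref{identities} recalls a vector identity. Subsection \ref{interp} proves the two inequalities used in Sections \ref{merging} and \ref{reversed}.

\subsection{A vector identity}\label{identities}

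For a solenoidal field $u$,
\begin{equation}\label{lamb}
(\nabla\times u)\times u=\nabla\cdot(u\otimes u)-\tfrac12\nabla|u|^2 .
\end{equation}

\subsection{Interpolation inequalities}\label{interp}

Let $f$ be a bounded axisymmetric function on $\RR^3$, odd in $z$ and exponentially decaying. Put
\[
F:=f\,x^\perp,\qquad Y:=\int(1+r)\,|z|\,|f|\,dx,\qquad A:=\int(1+r)\,f^2\,dx .
\]

\begin{lem}[Control of the flux]\label{fluxlem}
For all $\lambda>0$ and $R>0$,
\[
\int|f|\,dx\le\frac Y\lambda+\bigl(4\pi\lambda\log(1+R)\,A\bigr)^{1/2}+\Bigl(\frac{4\pi\lambda}{R}\Bigr)^{1/2}\|F\| .
\]
\end{lem}

\begin{proof}
Let $S:=\{(1+r)|z|\le\lambda\}$. The complement of $S$ contributes at most $Y/\lambda$. On $S$, use the Cauchy--Schwarz inequality together with
\[
\int_{S\cap\{r<R\}}\frac{dx}{1+r}=4\pi\lambda\int_0^R\frac{r\,dr}{(1+r)^2}\le4\pi\lambda\log(1+R),\qquad\int_{S\cap\{r\ge R\}}\frac{dx}{r^2}\le\frac{4\pi\lambda}{R}.\qedhere
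\]
\end{proof}

\begin{lem}[Control of the large scales]\label{neglem}
There is an absolute constant $C$ such that, for all positive $R$, $k$ and $l$,
\begin{align}
\|F\|_{-1}^2&\le C\Bigl(\int r^2|f|\,dx\Bigr)^2+\|F\|^2,\label{neg1}\\
\|F\|_{-1}^2&\le C\Bigl(Y^2k^3+\frac{RA}{k^2}+\frac{Y^2l^2}{R}+\frac{\|F\|^2}{l^2}\Bigr).\label{neg2}
\end{align}
\end{lem}

\begin{proof}
Write $\xi=(\xi_h,\xi_3)$. In the Fourier integral of $F$, the integration in $\theta$ produces the Bessel function $\mathcal J_1$. Oddness in $z$ replaces $e^{-iz\xi_3}$ by $-i\sin(z\xi_3)$. Hence
\begin{equation}\label{fourier}
|\hat F(\xi)|\le\int r\,|f|\,\bigl|\mathcal J_1(r|\xi_h|)\bigr|\,|\sin(z\xi_3)|\,dx,\qquad|\mathcal J_1(s)|\le C\min(s,1,s^{-1/2}).
\end{equation}
In particular $|\hat F(\xi)|\le C|\xi|\int r^2|f|\,dx$. Using this for $|\xi|\le1$, and Plancherel's theorem for $|\xi|>1$, gives \eqref{neg1}.

For \eqref{neg2}, split $F=F_1+F_2$ with $F_1:=F\,\mathbf 1_{\{r<R\}}$. The bound \eqref{fourier} applies to each piece. For the first one, $|\hat F_1(\xi)|\le C|\xi|Y$ and $\|F_1\|^2\le RA$. Cutting at $|\xi|=k$ gives
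\[
\|F_1\|_{-1}^2\le CY^2k^3+RA/k^2 .
\]
For the second one, $|\hat F_2(\xi)|\le C|\xi|\,Y(R|\xi_h|)^{-1/2}$. Since $\int_{\{|\xi|\le l\}}|\xi_h|^{-1}d\xi\le Cl^2$, cutting at $|\xi|=l$ gives
\[
\|F_2\|_{-1}^2\le CY^2l^2/R+\|F\|^2/l^2.\qedhere
\]
\end{proof}

\end{document}
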